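\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{Defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\CH}{{\rm CH}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}

\title{Universally defined cycles and specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voisin proved that universally defined cycles on smooth varieties of dimension $d$ are polynomials in the Chern classes. She asked whether this remains true for cycles which are given only on varieties over fields and commute with specialization. With torsion coefficients we prove that it does, over any ground field, together with the corresponding formula on powers. The same holds with integer coefficients up to divisible classes, and with integer or rational coefficients on affine varieties. For arbitrary complex varieties and rational coefficients the answer is negative in codimension $d$. In every smaller codimension it is positive in Deligne cohomology. It is then positive in the Chow group in codimension at most $2$, and in general under a conjecture of Nori.
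\end{abstract}

\section{Introduction}

By the Franchetta conjecture, which is a theorem (see \cite{harer}, \cite{mestrano}), the only divisor classes on the generic curve of genus $g\geq 3$ are the multiples of the canonical class. Voisin \cite{voisin} found an analogue in every dimension. She calls \emph{universally defined} an assignment of a class in $\CH(\cX)_\QQ$ to each smooth morphism $\cX\to B$ of relative dimension $d$ between smooth quasi-projective complex varieties, commuting with base change and with restriction to open subsets. Her main theorem \cite[Theorem 1.4]{voisin} says that the value of such an assignment on a variety $X$ is a fixed polynomial in the Chern classes of $X$. She also conjectures a formula on the powers $X^k$, in which the diagonals appear \cite[Conjecture 1.8]{voisin}.

The hypothesis of this theorem is about total spaces of families, whereas its conclusion is about single varieties. In \cite[Remark 1.5]{voisin}, Voisin asks whether it is enough to have classes on varieties over fields, compatible with Fulton's specialization. This question is the subject of the present paper.

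We fix a ground field $F$, integers $d,k\geq 1$ and $c\geq 0$, and a ring $\Lambda$ equal to $\ZZ$, $\QQ$ or $\ZZ/q$ with $q\geq2$. Chow groups are tensored with $\Lambda$. The letter $K$ denotes a finitely generated extension of $F$. A \emph{variety} is a smooth quasi-projective scheme of pure dimension over such a field, not necessarily connected.

\begin{Defi}\label{defweak}
A weak cycle of codimension $c$ on $k$-th powers of $d$-dimensional varieties assigns a class $\cZ(X)\in\CH^c(X^k)$ to each $d$-dimensional variety $X$ over each field $K$, subject to the following axioms.

(a) If $K\subset K'$ is an extension and $X'\to X_{K'}$ is an open immersion, then $\cZ(X')$ is the pull-back of $\cZ(X)$.

(b) Let $R$ be a discrete valuation ring essentially of finite type over $F$, with fraction field $K$ and residue field $\kappa$. If $\cX$ is smooth and quasi-projective of relative dimension $d$ over $R$, then the specialization map \cite[\S 20.3]{fulton} sends $\cZ(\cX_K)$ to $\cZ(\cX_\kappa)$.
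\end{Defi}

\begin{rema}\label{remweak}
1) Given a smooth affine $F$-variety $B$, we define a \emph{weak cycle over $B$} in the same way, using smooth morphisms $X\to B_K$ and $\cX\to B_R$ of relative dimension $d$ and their fiber powers. Definition \ref{defweak} is the case where $B$ is a point.

2) For $F=\CC$, a universally defined cycle gives a weak cycle over every $B$: one spreads out $X\to B_K$ to a family over $B\times T$, with $\CC(T)=K$, and restricts to the generic point of $T$. This process forgets all classes supported over proper closed subsets of $T$. The proof in \cite{voisin} depends on such classes (see \cite[Proposition 2.1]{voisin}).
\end{rema}

A partition $I$ of $\{1,\ldots,k\}$ into $l(I)$ blocks defines a diagonal $\Delta_I:X^{l(I)}\to X^k$. A \emph{standard expression} is a collection $P=(P_I)$, where $P_I$ is a polynomial over $\Lambda$ in variables $c_{i,s}$ of weight $i$, for $1\leq i\leq d$ and $1\leq s\leq l(I)$. We require $P_I$ to be homogeneous of weight $c-d(k-l(I))$, and of weight at most $d$ in each set $c_{1,s},\ldots,c_{d,s}$. As in \cite{voisin}, we put
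\begin{equation}\label{eqstandard}
P(X)=\sum_I\Delta_{I*}P_I\big(\pr_s^*c_i(X)\big)\in\CH^c(X^k).
\end{equation}
For $k=1$ this is a polynomial in the Chern classes. Our basic result is the following.

\begin{theo}\label{thmain}
For every weak cycle $\cZ$ there is a standard expression $P$ such that, for every $d$-dimensional variety $X$ and every ample line bundle $A$ on $X$,
\begin{equation}\label{eqmain}
\cZ(X)-P(X)\ \in\ \sum_{i=1}^k\pr_i^*c_1(A)\cdot\CH^{c-1}(X^k).
\end{equation}
In particular $\cZ(X)=P(X)$ whenever $X$ is affine. If $\Lambda=\ZZ$, then $P$ is unique.
\end{theo}

\begin{coro}\label{corint}
(1) If $\Lambda=\ZZ/q$, then $\cZ(X)=P(X)$ for every $X$.

(2) If $\Lambda=\ZZ$, then $\cZ(X)-P(X)$ is divisible by every positive integer. For complex $X$ it therefore vanishes in $H^{2c}(X^k,\ZZ)$. It vanishes in the Chow group whenever $\CH^{c-1}(X^k)$ is finitely generated.
\end{coro}

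Thus with torsion coefficients, both Voisin's theorem and her conjectural formula on powers hold under the weak axioms. With rational coefficients, which are those of her question, the answer depends on the codimension. The following statement is the injectivity part of a conjecture of Nori \cite[Conjecture 7.2.5]{nori}; see also \cite[\S 6]{joshi}, where codimension two is studied.

\medskip
\noindent (N) \emph{Let $X$ be a connected complex projective variety of dimension $d>c$, and let $A$ be ample. For $m\gg0$, restriction to the generic member of $|mA|$ is injective on $\CH^c(X)_\QQ$.}

\begin{theo}\label{thlow}
Let $F=\CC$, $\Lambda=\QQ$, $k=1$ and $c<d$. Let $\cZ$ be a weak cycle, and let $P$ be as in Theorem \ref{thmain}. For every complex variety $X$ of dimension $d$:

(1) the class of $\cZ(X)-P(X)$ in Deligne cohomology $H^{2c}_{\mathcal D}(X,\QQ(c))$ is zero;

(2) if $c\leq 2$, then $\cZ(X)=P(X)$ in $\CH^c(X)$;

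(3) if {\rm (N)} holds for the given $c$ and $d$, then $\cZ(X)=P(X)$ in $\CH^c(X)$.
\end{theo}

The range $c<d$ cannot be enlarged, and so the question as posed has a negative answer.

\begin{theo}\label{thcounter}
Let $F=\CC$, $\Lambda=\QQ$ and $k=1$. For every $d\geq1$ there is a weak cycle of codimension $d$ whose degree on projective varieties is not a linear combination of Chern numbers. For $d\geq2$, the space of weak cycles of codimension $d$ has uncountable dimension.
\end{theo}

Let us explain what happens for curves. An affine curve is a component of the zero locus of a section of a certain vector bundle on a model variety. The Picard group of the generic zero locus is generated by the canonical class, so specialization gives $\cZ(C)=\lambda K_C$ for affine $C$. On a projective curve, removing a generic member of $|mA|$ kills only the multiples of $mA$. With torsion coefficients we can choose $m$ so that nothing is lost. With rational coefficients we conclude by varying $A$, unless the curve is $\PP^1$. This exception is real: the assignment of the class of a point to $\PP^1$, and of $0$ to every other connected complex curve, comes from a weak cycle.

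Our last result gives two hypotheses, either of which restores the exact formula for all coefficients. The first involves only varieties over fields. The second involves families over a single base, the affine variety $B_c$ obtained by removing the incidence hypersurface from $\PP^c\times\check\PP^c$.

\begin{theo}\label{thstable}
Let $k=1$ and $c\leq d$, and let $\cZ$ be a weak cycle. Assume one of the following.

(1) There is a weak cycle $\cZ'$ on varieties of dimension $d+c$ such that $\cZ'(X\times\Af^c)$ is the pull-back of $\cZ(X)$ for all $X$.

(2) There is a weak cycle $\cZ'$ over $B_c$ such that $\cZ'(X\times B_c)$ is the pull-back of $\cZ(X)$ for all $X$.

Then there is a polynomial $P$ over $\Lambda$ such that $\cZ(X)=P(c_1(X),\ldots,c_d(X))$ for all $X$.
\end{theo}

By Remark \ref{remweak}, case (2) contains \cite[Theorem 1.4]{voisin}.

Two points are not settled here. We cannot remove (N) from Theorem \ref{thlow} when $3\leq c<d$. We also do not know whether the divisible class in Corollary \ref{corint}(2) can be nonzero. If $F$ is a prime field, its vanishing would follow from the finite generation of Chow groups predicted by the motivic Bass conjecture.

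The strategy of comparing $X$ with a universal family of zero loci is Voisin's. The main change is to replace her complete intersections in a Grassmannian by an affine model, patterned on the Pontryagin--Thom construction, which contains the whole of a given affine variety. Theorem \ref{thlow} combines Nori's connectivity theorem, applied to Deligne cohomology as in \cite{gms}, with deformation to the normal cone. The latter is used for a related universality problem, in homology and for families, by Behrend \cite{behrend}.

\section{Weak cycles on powers}

\subsection{Proof of Theorem \ref{thmain}}

We begin with three lemmas. Powers of a family are always fiber powers over its base.

\begin{lemm}\label{lespec}
Let $\cZ$ be a weak cycle over $B$, let $\cY\to B\times_F\Af^\nu_K$ be smooth and quasi-projective of relative dimension $d$, and let $\gamma\in\CH^c(\cY^k)$. If $\gamma$ restricts to $\cZ(\cY_\eta)$ over the generic point $\eta$ of $\Af^\nu_K$, then it restricts to $\cZ(\cY_v)$ over every $v\in K^\nu$.
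\end{lemm}

\begin{proof}
Choose a flag of affine subspaces $\Af^\nu\supset\Af^{\nu-1}\supset\cdots\supset\Af^0=\{v\}$, with generic points $\eta_i$. The local ring of $\Af^i$ at $\eta_{i-1}$ is a discrete valuation ring. By definition, its specialization map sends the restriction of $\gamma$ over $\eta_i$ to the restriction of $\gamma$ over $\eta_{i-1}$. Apply axiom (b) $\nu$ times.
\end{proof}

The next lemma takes the place of \cite[Proposition 2.1]{voisin}.

\begin{lemm}\label{lediv}
Let $L$ be a line bundle on a variety $X$ over $K$, generated by sections $s_0,\ldots,s_\nu$. Put $K'=K(t_0,\ldots,t_\nu)$. Let $D\subset X_{K'}$ be the zero scheme of $\sum t_is_i$, and let $U$ be its complement.

(1) The pull-back $\CH(X)\to\CH(D)$ is surjective.

(2) The kernel of $\CH(X^k)\to\CH(U^k)$ is the ideal generated by the classes $\pr_i^*c_1(L)$.

(3) If the open sets $\{s_i\neq0\}$ are affine, then $U$ is affine.
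\end{lemm}

\begin{proof}
The divisor $\sum t_is_i=0$ in $X\times\Af^{\nu+1}$ is a vector bundle over $X$, and $D$ is its generic fiber over $\Af^{\nu+1}$. Homotopy invariance and localization give (1). The same argument shows that $\CH(X^k)$ surjects onto the Chow group of $D_i=\pr_i^{-1}(D)\subset X^k_{K'}$.

The map $\CH(X^k)\to\CH(X^k_{K'})$ is surjective for the same reason, and specialization provides a left inverse, so it is bijective. The image of $\CH(D_i)$ in this group is then the ideal generated by $\pr_i^*c_1(L)$. Since $U^k$ is the complement of $\bigcup D_i$, we get (2).

In case (3), the morphism $X\to\PP^\nu$ defined by the $s_i$ is affine, and $U$ is the preimage of the complement of a hyperplane.
\end{proof}

By the definition of ampleness, every ample line bundle has a positive power with generating sections as in (3).

Let $\cP$ be the module of standard expressions; it is free of finite rank over $\Lambda$. Let $\Pi$ be the disjoint union of the varieties $\PP^{\lambda_1}\times\cdots\times\PP^{\lambda_r}$ over $F$, for all partitions $\lambda$ of $d$. Let $X_0=\Pi_1\sqcup\cdots\sqcup\Pi_k$ be the union of $k$ copies of $\Pi$. The following lemma and its proof are essentially those of \cite[Theorem 3.4]{voisin}.

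\begin{lemm}\label{letest}
If $\Lambda=\ZZ$ or $\QQ$, the map $\cP\to\CH^c(X_0^k)$, $P\mapsto P(X_0)$, is injective.
\end{lemm}

\begin{proof}
The Chern numbers of the components of $\Pi$ form a nonsingular matrix \cite[Theorem 16.7]{ms}. Multiplying by powers of $c_1$, we deduce that the Chern monomials of weight $\leq d$ are linearly independent in $\CH(\Pi)$. Their external products are thus independent in $\CH(\Pi^l)=\CH(\Pi)^{\otimes l}$.

Given $P\neq0$, choose $I=\{I_1,\ldots,I_l\}$ with $P_I\neq0$ and $l$ maximal. Let $\Omega\subset X_0^k$ be the open and closed subset where $x_j\in\Pi_s$ for all $j\in I_s$. A diagonal $\Delta_J$ meets $\Omega$ only if $J$ refines $I$, so only $P_I$ contributes to $P(X_0)_{|\Omega}$. Push this class forward to $\Pi^l$ by retaining one coordinate from each block. The result is $P_I(\pr_s^*c_i(\Pi))$, which is nonzero.
\end{proof}

The geometric content of Theorem \ref{thmain} is in the following proposition.

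\begin{prop}\label{proaffine}
Let $\cZ$ be a weak cycle over $B$. For $j=1,\ldots,r$, let $X_j\to B_{K_j}$ be smooth of relative dimension $d$, with $X_j$ affine. There are polynomials $P_I$ with coefficients in $\CH(B)$, independent of $j$, such that
$$\cZ(X_j)=\sum_I\Delta_{I*}P_I\big(\pr_s^*c_i(T_{X_j/B_{K_j}})\big)\quad\text{for all } j.$$
\end{prop}

We may take each term homogeneous of codimension $c$. If $B$ is a point, monomials of weight $>d$ in one set of variables vanish on $X_j^{l(I)}$, so we may take $(P_I)\in\cP$. Before proving the proposition, we deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{thmain}]
For an affine variety $X$ of dimension $d$, set
$$\Sigma(X)=\{P\in\cP:\ P(X)=\cZ(X)\}.$$
By Proposition \ref{proaffine}, every finite intersection of these sets is nonempty, and is therefore a coset of a submodule of $\cP$. We claim that some $P$ belongs to all the $\Sigma(X)$.

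If $\Lambda=\QQ$ or $\ZZ/q$, then $\cP$ has finite length. A finite intersection whose submodule has minimal length is contained in every $\Sigma(X)$, which proves the claim.

Suppose $\Lambda=\ZZ$. The group $\Gamma=\CH^c(X_0^k)$ is free of finite rank, and we identify $\cP$ with a subgroup of $\Gamma$ by Lemma \ref{letest}. Apply Lemma \ref{lediv} to the $m$-th power of a very ample line bundle on $X_0$. We obtain an affine open subset $U_m$ of an extension of $X_0$ such that the kernel of $\Gamma\to\CH^c(U_m^k)$ lies in $m\Gamma$. By axiom (a),
\begin{equation}\label{eqcong}
P\in\Sigma(U_m)\ \Longrightarrow\ \cZ(X_0)-P\in m\Gamma .
\end{equation}
The image of $\cZ(X_0)$ in the finitely generated group $\Gamma/\cP$ is thus divisible by every $m$, hence zero. So $\cZ(X_0)=P^0$ for some $P^0\in\cP$.

Let $e$ be the order of the torsion subgroup of $\Gamma/\cP$, so that $\cP\cap me\Gamma\subset m\cP$. Given an affine $X$ and $m\geq1$, choose $P\in\Sigma(X)\cap\Sigma(U_{me})$. Then $P-P^0\in m\cP$ by (\ref{eqcong}). Hence $\cZ(X)-P^0(X)=(P-P^0)(X)$ is divisible by $m$ within the image of $\cP$ in $\CH^c(X^k)$. This image is finitely generated and $m$ is arbitrary, so $P^0\in\Sigma(X)$. The claim is proved.

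Fix $P$ as in the claim. Let $X$ be arbitrary and let $A$ be ample on $X$. Apply Lemma \ref{lediv} to a power of $A$ for which (3) holds. As $U$ is affine, $\cZ(X)-P(X)$ restricts to zero on $U^k$, and (2) gives (\ref{eqmain}). If $X$ is affine, one can take $A=\cO_X$ in (\ref{eqmain}).

Finally, if $\Lambda=\ZZ$ and $P$, $P'$ both satisfy (\ref{eqmain}), then $P-P'\in m\Gamma$ for all $m$, so $P=P'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corint}]
Replacing $A$ by $A^{\otimes m}$, we see that $\cZ(X)-P(X)$ is divisible by every $m$ within the group on the right of (\ref{eqmain}). All the assertions follow, since a finitely generated abelian group has no nonzero element divisible by every integer.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proaffine}]
Choose $n>d$ such that each $X_j$ admits a closed embedding in $B_{K_j}\times\Af^n$ over $B_{K_j}$. Let $G$ be the $F$-scheme of idempotent $n\times n$ matrices of rank $d$. It is affine, and carries a universal decomposition $\cO^n=Q\oplus Q'$ with $Q$ of rank $d$. The map to the Grassmannian defined by $Q$ makes $G$ an affine bundle. Put
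$$M=G\times\Af^n,\qquad E=T_G\oplus Q',\qquad\text{so that}\quad T_M\cong E\oplus Q .$$
By \cite[Proposition 1.9 and \S 14.6]{fulton}, the ring $\CH(B\times M^l)$ is generated over $\CH(B)$ by the classes $\pr_s^*c_i(Q)$.

\smallskip
\emph{Step 1: each $X=X_j$ is open in the zero scheme of a section of $E$.}
Write $K=K_j$. Since $X$ is affine, the sequence
$$0\to T_{X/B_K}\to\cO_X^n\to N_{X/B_K\times\Af^n}\to0$$
splits. A splitting defines $g:X\to G$ with $g^*Q=T_{X/B_K}$ and $g^*Q'\cong N_{X/B_K\times\Af^n}$. Using $g$, embed $X$ as a closed subscheme of $B_K\times M$, with ideal $\mathcal I$. This embedding factors through the graph $X\subset G\times X$, so its normal bundle is an extension of $g^*Q'$ by $g^*T_G$. The extension splits, and the normal bundle is isomorphic to $E_{|X}$.

Such an isomorphism is a section of $\mathcal I/\mathcal I^2\otimes E$. As $B_K\times M$ is affine, it lifts to a section $\sigma_j$ of $\mathcal I\otimes E$. By Nakayama's lemma, the map $E^*\to\mathcal I$ given by $\sigma_j$ is surjective near $X$. So $X$ is an open subscheme of the zero scheme of $\sigma_j$. Since $X$ is smooth over $B_K$, the derivative $T_M\to E$ of $\sigma_j$ is surjective along $X$.

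\smallskip
\emph{Step 2: a family containing all the $X_j$.}
Choose a finite-dimensional $F$-subspace $V\subset H^0(B\times M,E)$ with two properties:
\begin{itemize}
\item $\sigma_j\in V\otimes_F K_j$ for all $j$;
\item at any $l\leq k$ distinct geometric points of $B\times M$, the sections in $V$ generate the direct sum of the fibers of $E$.
\end{itemize}
The second property holds as soon as $V$ contains the products of a generating space of sections by the polynomials of degree $<k$ in affine coordinates on $B\times M$.

Regard $V$ as an affine space. Let $\cY\subset B\times M\times V$ be the open subset of the universal zero scheme where the derivative $T_M\to E$ is surjective. Then $\cY\to B\times V$ is smooth of relative dimension $d$. Its relative tangent bundle $T$ is the kernel of $T_M\to E$, whence
\begin{equation}\label{eqchern}
c(T)=c(T_M)\,c(E)^{-1}=c(Q)\quad\text{in }\CH(\cY).
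\end{equation}
By Step 1, $X_j$ is open in the fiber of $\cY$ over the $K_j$-point $\sigma_j$ of $V$.

\smallskip
\emph{Step 3: for $l\leq k$, every class on $\cY^l$ has the form $\sum_I\Delta_{I*}P_I(\pr_s^*c_i(T))$, with coefficients in $\CH(B)$.}
Here $I$ runs over the partitions of $\{1,\ldots,l\}$. Let $\cY^l_\circ\subset\cY^l$ and $C_l\subset B\times M^l$ be the open sets where the $l$ points are distinct. The evaluation map $V\otimes\cO\to\bigoplus_s\pr_s^*E$ is surjective on $C_l$, and $\cY^l_\circ$ is open in the total space of its kernel. Hence $\CH(B\times M^l)\to\CH(\cY^l_\circ)$ is surjective. By (\ref{eqchern}), every class on $\cY^l_\circ$ is a polynomial in the $\pr_s^*c_i(T)$ with coefficients in $\CH(B)$. The complement of $\cY_\circ^l$ is a union of diagonals isomorphic to $\cY^{l-1}$. Step 3 follows from the localization sequence by induction on $l$.

\smallskip
To conclude, let $\eta$ be the generic point of $V$. Extend $\cZ(\cY_\eta)$ to a class $\gamma\in\CH^c(\cY^k)$, and write $\gamma$ as in Step 3. After extending scalars to $K_j$, the class $\gamma$ still restricts to the value of $\cZ$ on the generic fiber, by axiom (a). By Lemma \ref{lespec} and axiom (a), its restriction to $X_j^k$ is $\cZ(X_j)$. Relative Chern classes and push-forward by relative diagonals commute with these restrictions, the diagonals being smooth over the base. This gives the required formula.
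\end{proof}

\subsection{Proof of Theorem \ref{thstable}}

The case $c=0$ is contained in Theorem \ref{thmain}, so let $c\geq1$. Let $h$ denote the hyperplane class of $\PP^c$, and also its pull-back to $B_c$, which is an affine bundle over $\PP^c$. We have
$$\CH(X\times\PP^c)=\CH(X\times B_c)=\CH(X)[h]/(h^{c+1}).$$

\begin{lemm}\label{lediff}
Let $a\in\CH^1(X)$, and let $\delta=\sum_{i=0}^c\delta_ih^i$ with $\delta_i\in\CH^{c-i}(X)$. If $\delta$ is divisible by $h+ma$ for $m=1,\ldots,c+1$, then $\delta_0=0$.
\end{lemm}

\begin{proof}
The relation $h^{c+1}=0$ plays no role in degree $c$, so we may substitute $h=-ma$. Thus $f(m)=\sum_im^i(-a)^i\delta_i$ vanishes for $m=1,\ldots,c+1$. As $f$ is a polynomial of degree $\leq c$ in $m$, we have $\sum_{m=0}^{c+1}(-1)^m\binom{c+1}{m}f(m)=0$. Hence $\delta_0=f(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thstable}]
Given $X$, choose an ample line bundle $A$ generated by sections $s_i$ whose nonvanishing loci are affine, and put $a=c_1(A)$.

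In case (1), let $P'$ be the polynomial attached to $\cZ'$ by Theorem \ref{thmain}. The class $\delta=\cZ'(X\times\PP^c)-P'(X\times\PP^c)$ is divisible by the ample class $h+ma$ for every $m\geq1$. By Lemma \ref{lediff} it vanishes on $X\times\Af^c$. This means that $\cZ(X)=P'(c_1(X),\ldots,c_d(X),0,\ldots,0)$.

In case (2), we may assume $\Lambda=\ZZ$ or $\QQ$, by Corollary \ref{corint}. Let $x_0,\ldots,x_c$ be the coordinates on $\PP^c$. The sections $s_i^mx_j$ generate $A^{\otimes m}\boxtimes\cO(1)$ on $X\times B_c$, and their nonvanishing loci are affine. Lemma \ref{lediv} gives an affine open subset $U_m$ of an extension of $X\times B_c$ such that the kernel of $\CH(X\times B_c)\to\CH(U_m)$ is generated by $h+ma$.

Apply Proposition \ref{proaffine} to $\cZ'$, to $U_1,\ldots,U_{c+1}$, and at the same time to the analogous open sets for the variety $\Pi$. We get a polynomial $P'(h,c_1,\ldots,c_d)$ of weight $c$ such that $\cZ'(X\times B_c)-P'(h,c_i(X))$ is divisible by $h+ma$ for $1\leq m\leq c+1$, and likewise for $\Pi$. By Lemma \ref{lediff}, the polynomial $P=P'(0,c_1,\ldots,c_d)$ satisfies $P(X)=\cZ(X)$ and $P(\Pi)=\cZ(\Pi)$. By Lemma \ref{letest}, the second equality determines $P$, which therefore does not depend on $X$.
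\end{proof}

\section{Weak cycles with rational coefficients}

In this section $F=\CC$, $\Lambda=\QQ$ and $k=1$.

\subsection{Proof of Theorem \ref{thlow}}

By Theorem \ref{thmain} we may assume $1\leq c<d$. Subtracting $P$ from $\cZ$, we may also assume that
\begin{equation}\label{eqres}
\cZ(X)\in c_1(A)\cdot\CH^{c-1}(X)\quad\text{for all $X$ and all ample $A$.}
\end{equation}
Every variety is open in a projective one, so it is enough to treat projective varieties. By the \emph{generic member} of a very ample linear system $|L|$ on $X$, we mean the divisor of Lemma \ref{lediv} for a basis of $H^0(X,L)$. It is smooth and projective over $K'$.

\begin{prop}\label{proinduction}
Suppose that each projective variety $X$, over each field $K$, is equipped with a graded ideal $\cN(X)\subset\CH(X)$, and that these ideals are preserved by pull-back under $K$-morphisms. Assume the following.

$(*)$ If $\dim X=d$, $A$ is ample, $m\gg0$ and $S$ is the generic member of $|mA|$, then every $\alpha\in\CH^c(X)$ with $\alpha_{|S}\in\cN(S)$ lies in $\cN(X)$.

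Then $\cZ(X)\in\cN(X)$ for every projective $X$ of dimension $d$.
\end{prop}

\begin{proof}
We prove the following statement by induction on $j\geq1$: for all $K$, all projective $X$ of dimension $d$ over $K$, and all ample $A$,
\begin{equation}\label{eqDj}
\cZ(X)\in c_1(A)^j\cdot\CH^{c-j}(X)+\cN(X).
\end{equation}
For $j=1$ this is (\ref{eqres}), and for $j=c+1$ it is the desired conclusion.

Assume (\ref{eqDj}) for $j$, and fix $X$ and $A$. Replacing $A$ by a power, we may assume that it is very ample and that $(*)$ applies to the generic member $S\subset X_{K'}$ of $|A|$. Let $L=A_{|S}$ be its normal bundle and put $a=c_1(L)$. Let $X'\to S$ be the projective completion of the total space of $L$. It is a $d$-dimensional variety over $K'$, with a zero section $S_0$ and a section at infinity $S_\infty$. Denote by $z_0,z_\infty\in\CH^c(S)$ the restrictions of $\cZ(X')$ to these sections.

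We first show that
\begin{equation}\label{eqnormal}
z_0=\cZ(X)_{|S}.
\end{equation}
Let $\cY$ be the blow-up of $X_{K'}\times\Af^1$ along $S\times0$, with the strict transform of $X_{K'}\times0$ removed. It is smooth over $\Af^1$, with fiber $L$ over $0$. The pull-back of $\cZ(X)$ to $\cY$ restricts to the value of $\cZ$ on the generic fiber. By Lemma \ref{lespec}, $\cZ(L)$ is the pull-back of $\cZ(X)$ under $L\to S\to X$. Since $L$ is open in $X'$, (\ref{eqnormal}) follows.

The class $\xi=[S_\infty]$ restricts to $0$ on $S_0$ and to $-a$ on $S_\infty$. For an integer $t\geq2$ the class $\xi+ta$ is ample, because the direct image of the corresponding line bundle is $L^{\otimes t}\oplus L^{\otimes (t-1)}$. The induction hypothesis for $X'$ gives
$$\cZ(X')\equiv(\xi+ta)^j(u_t+v_t\xi)\mod\cN(X'),$$
with $u_t\in\CH^{c-j}(S)$ and $v_t\in\CH^{c-j-1}(S)$. Restricting to the two sections, we find
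$$z_0\equiv t^ja^ju_t,\qquad z_\infty\equiv(t-1)^ja^j(u_t-av_t)\mod\cN(S).$$
It follows that
$$z_\infty\equiv(1-1/t)^jz_0\mod a^{j+1}\CH^{c-j-1}(S)+\cN(S).$$
Comparing $t=2$ and $t=3$, we obtain $z_0\equiv a^{j+1}w$ modulo $\cN(S)$ for some $w\in\CH^{c-j-1}(S)$. By Lemma \ref{lediv}(1), $w$ is the restriction of a class $\tilde w$ on $X$. By (\ref{eqnormal}), the class $\cZ(X)-c_1(A)^{j+1}\tilde w$ restricts to an element of $\cN(S)$. By $(*)$ it lies in $\cN(X)$, which proves (\ref{eqDj}) for $j+1$.
\end{proof}

To obtain an unconditional statement, we now construct ideals satisfying $(*)$. Recall from \cite{ev} that for a smooth complex variety $Y$, the cycle class in Deligne--Beilinson cohomology is compatible with products and pull-backs. There is a functorial exact sequence
\begin{equation}\label{eqdeligne}
0\to\frac{H^{2c-1}(Y,\CC)}{F^cH^{2c-1}(Y,\CC)+H^{2c-1}(Y,\QQ(c))}\to H^{2c}_{\mathcal D}(Y,\QQ(c))\to H^{2c}(Y,\QQ(c)).
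\end{equation}
A \emph{spread} of a projective variety $X$ over $K$ is a smooth projective morphism $\cX\to T$ with generic fiber $X$, where $T$ is a connected complex variety with function field $K$. Call a class on $X$ \emph{negligible} if it extends to a class on some spread whose Deligne class is zero. Two spreads, and two extensions of a class, agree after shrinking $T$. Hence the negligible classes form a graded ideal, preserved by pull-backs. For $K=\CC$ it is the kernel of the Deligne cycle class.

We use Nori's connectivity theorem \cite[Theorem 4]{nori} in the following form. \emph{Let $Y$ be a complex projective variety of dimension $d$ and let $A$ be ample. There is an integer $m(Y,A)$ with the following property. For $m\geq m(Y,A)$, and for every Zariski open set $U\subset H^0(Y,A^{\otimes m})$ parametrizing smooth hypersurfaces, the universal hypersurface $\cS_U$ satisfies}
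$$H^i(Y\times U,\cS_U;\QQ)=0\quad\text{for } i\leq 2d-2.$$
Nori's statement allows any smooth base change to the linear system, so it applies to each component of $Y$ when $Y$ is disconnected.

\begin{lemm}\label{lenori}
The ideals of negligible classes satisfy $(*)$.
\end{lemm}

\begin{proof}
Choose a spread $\cX\to T$ of $X$ on which $A$ extends to a relatively ample line bundle $\mathcal A$. The set $T(\CC)$ is not a countable union of proper closed subsets. So there is an $m_0$ such that the points $t$ with $m(\cX_t,\mathcal A_t)\leq m_0$ are Zariski dense.

Let $m\geq m_0$ be such that $A^{\otimes m}$ is very ample. After shrinking $T$, the direct image of $\mathcal A^{\otimes m}$ is a trivial bundle $V\otimes\cO_T$ and commutes with base change. The generic member $S$ of $|mA|$ is the generic fiber of the universal hypersurface $\cS\to T\times V$.

Suppose $\alpha_{|S}$ is negligible, and extend $\alpha$ to $\tilde\alpha\in\CH^c(\cX)$. There is a dense open set $U\subset T\times V$ over which $\cS$ is a smooth family of hypersurfaces, and such that $\tilde\alpha$ has zero Deligne class on $\cS_U$. Put $\cX_U=\cX\times_TU$. Shrinking $T$ again, we may assume that $U\to T$ is surjective and that the pair $(\cX_U,\cS_U)$ is topologically locally trivial over $T$ (see \cite{verdier}). By the choice of $m_0$, Nori's theorem applies to at least one fiber $(\cX_t\times U_t,\cS_{U_t})$. The relative cohomology of every fiber therefore vanishes in degrees $\leq 2d-2$. The Leray spectral sequence gives
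$$H^i(\cX_U,\cS_U;\QQ)=0\quad\text{for } i\leq2d-2.$$
As $c\leq d-1$, restriction from $\cX_U$ to $\cS_U$ is an isomorphism of mixed Hodge structures in degree $2c-1$, and is injective in degree $2c$. By (\ref{eqdeligne}) it is injective on $H^{2c}_{\mathcal D}(-,\QQ(c))$. So $\tilde\alpha$ has zero Deligne class on $\cX_U$. Finally, choose $v\in V$ such that $T\times\{v\}$ meets $U$. Restricting over this subvariety shows that $\alpha$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlow}]
Statement (1) follows from Proposition \ref{proinduction} and Lemma \ref{lenori}.

For (2), let $X$ be a connected complex projective variety. The Deligne class is injective on $\CH^1(X)$, which settles $c=1$. If $c=2$, then $d\geq3$, and by (\ref{eqres}) we can write $\cZ(X)=a\beta$ with $a$ ample and $\beta\in\CH^1(X)$. By (1), both $a^{d-2}\beta$ and $a^{d-1}\beta$ have zero Deligne class. The first fact and the hard Lefschetz theorem give $\beta\in{\rm Pic}^0(X)\otimes\QQ$. The second gives $\beta=0$, because $a^{d-1}$ induces an isogeny ${\rm Pic}^0(X)\to{\rm Alb}(X)$.

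For (3), take $\cN=0$ in Proposition \ref{proinduction}. The algebraic closure $\overline K$ is isomorphic to $\CC$ as an abstract field, and extension of scalars is injective on rational Chow groups. Hence (N), applied to the components of $X_{\overline K}$, implies $(*)$.
\end{proof}

\subsection{Proof of Theorem \ref{thcounter}}

The cycles constructed here are defined over all fields containing $\CC$, and satisfy axiom (b) for all discrete valuation rings containing $\CC$. The finiteness conditions in Definition \ref{defweak} thus play no role in the counterexample.

Say that a connected variety $Y$ over a field $K\supset\CC$ is \emph{of type} RC if it is projective and its geometric components are rationally connected. These components are conjugate, so they have the same Euler number, which we denote by $\chi(Y)$. The group $\CH_0(Y)$ is then one-dimensional. It is spanned by the class $o_Y$ which has degree one on each geometric component, and every closed point is a nonzero multiple of $o_Y$. For any function $\phi:\ZZ\to\QQ$ and any $d$-dimensional variety $X$, put
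$$\cZ_\phi(X)=\sum_Y\phi(\chi(Y))\,o_Y\in\CH^d(X),$$
where $Y$ runs over the connected components of $X$ which are of type RC.

\begin{prop}\label{prophi}
The assignment $\cZ_\phi$ is a weak cycle.
\end{prop}

\begin{proof}
It clearly commutes with field extensions. Let $U\subset X$ be open. A projective component of $U$ is a component of $X$. If a component $Y$ of type RC is not contained in $U$, then $o_Y$ is a multiple of a closed point outside $U$, and so restricts to zero. This proves (a).

For (b), specialization commutes with completing $R$, so we may assume that $R$ is complete. We may then assume that $\cX$ is connected, hence integral. Let $\overline\cX$ be its closure in a projective space over $R$. Since $R$ is complete, the special fiber $\overline\cX_\kappa$ is connected.

Suppose first that $\cX=\overline\cX$. Both fibers are connected, and they have the same number of geometric components. In characteristic zero, rational connectedness is invariant in smooth projective families \cite{kmm}, and so is the Euler number. Applying this to the Stein factorization, we see that one fiber is of type RC if and only if the other is, with the same value of $\chi$. Specialization preserves degrees, so in that case it sends $o_{\cX_K}$ to $o_{\cX_\kappa}$.

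Suppose now that $\cX\neq\overline\cX$. There is a closed point $x\in\overline\cX_\kappa$ outside $\cX$. A nonempty projective component of $\cX_\kappa$ would be open and closed in $\overline\cX_\kappa$ without containing $x$, which is impossible. Hence $\cZ_\phi(\cX_\kappa)=0$. It remains to show that $o_{\cX_K}$ specializes to zero when $\cX_K$ is of type RC.

In this case $\cX_K=\overline\cX_K$. Complete a uniformizer of $R$ to a system of parameters of $\cO_{\overline\cX,x}$. The other parameters cut out a curve through $x$, and we let $C$ be the closure of one of its components. It is integral, finite and flat over $R$. As $R$ is complete, $C$ is local, so $x$ is its only closed point. The generic point of $C$ is therefore a closed point of $\cX_K$ whose closure in $\cX$ misses $\cX_\kappa$. Its specialization is zero, and $o_{\cX_K}$ is a multiple of it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thcounter}]
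Suppose that a polynomial $P$ of weight $d$ satisfies $\deg P(X)=\deg\cZ_\phi(X)$ for all complex projective $X$ of dimension $d$. Let $H_n\subset\PP^{n+1}$ be a smooth hypersurface of degree $n+3$. Its characteristic number $s_n$, given by the $n$-th power sum of the Chern roots, is
$$(n+3)\big(n+2-(n+3)^n\big)\neq0.$$
By \cite[Theorem 16.7]{ms}, the Chern numbers of the $d$-dimensional products of the $H_n$ form a nonsingular matrix. These products have ample canonical bundle, so $\cZ_\phi$ vanishes on them. Hence $P=0$, and $\phi(\chi(Y))=0$ for every $d$-dimensional $Y$ of type RC.

Thus $\phi=1$ gives a counterexample in every dimension. For $d\geq2$, the blow-ups of $\PP^d$ at finite sets of points have infinitely many Euler numbers. The $\cZ_\phi$ then span a space of uncountable dimension.
\end{proof}

\begin{rema}
For $d=1$ there are no other exceptions. A connected complex projective curve of positive genus has two ample classes which are not proportional in $\CH^1$. By Theorem \ref{thmain}, every weak cycle of codimension one is therefore given on complex curves by $X\mapsto\lambda K_X+\cZ_\phi(X)$, for some $\lambda\in\QQ$ and some constant function $\phi$.
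\end{rema}

\end{document}
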